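# Purity and the Lefschetz hyperplane theorem for isocrystals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the analogues for isocrystals of Grothendieck's purity and Lefschetz theorems for étale coverings. On a local complete intersection in characteristic $p$, convergent and overconvergent isocrystals extend uniquely across closed subsets of codimension at least three. This answers a question of Kedlaya. Moreover, if the complement of an ample divisor in a projective scheme is a local complete intersection of pure dimension at least three, then every convergent isocrystal on the divisor extends uniquely to the whole scheme. We need no Frobenius structure, no lift to characteristic zero and no condition on the base field.

## 1. Introduction

Purity and hyperplane theorems for coverings go back to Zariski, Nagata and Lefschetz, and received their general algebraic form from Grothendieck. He proved that finite étale coverings of a local complete intersection extend across codimension three [SGA2, X, Théorème 3.4]. He also proved that they extend from an ample divisor whose complement is a local complete intersection of dimension at least three [SGA2, XII, Corollaire 3.5]. Both results pass at once to lisse $\ell$-adic sheaves.

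The $p$-adic counterparts of lisse sheaves are Berthelot's isocrystals [Ber96]. These are not representations of the étale fundamental group, so the two theorems have to be proved anew. Kedlaya established purity on smooth varieties [Ked07, Proposition 5.3.3] and asked whether it holds on local complete intersections in codimension three [Ked07, Question 5.3.5]. The Lefschetz theorems of [AE19, ES19, LP17, DAd23] study the restriction of an isocrystal which is already given on the ambient variety. They do not produce one from an isocrystal on the divisor. In this article we prove both extension theorems.

The main obstacle is that an isocrystal on a singular scheme lives on a tube inside a smooth ambient space. This tube is not quasi-compact, and there is no integral structure on it to which Grothendieck's algebraisation theorems could be applied. We shall instead extend connections across suitable holes in affinoids, and then prove that the extensions converge.

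### 1.1. Purity for isocrystals

Let $K$ be a complete non-archimedean field of characteristic $0$, with residue field $k$ of characteristic $p>0$. The valuation need not be discrete and $k$ need not be perfect. A *pair* $(X,Y)$ is an open immersion $X\subset Y$ of separated $k$-schemes of finite type. Let $\mathrm{Isoc}^\dagger(X,Y)$ be the category of isocrystals on $X/K$ overconvergent along $Y\setminus X$. For $Y=X$ it is the category $\mathrm{Isoc}(X)$ of convergent isocrystals. For $Y$ proper it is the category $\mathrm{Isoc}^\dagger(X)$ of overconvergent isocrystals.

**1.1.1. Main result.** Our first theorem answers Kedlaya's question affirmatively.

**Theorem 1.1** (Theorem 3.1). *Let $(X,Y)$ be a pair with $X$ a local complete intersection, let $Z\subset X$ be closed of codimension at least $3$, and set $U:=X\setminus Z$. Then restriction is an equivalence of categories*
$$\mathrm{Isoc}^\dagger(X,Y)\xrightarrow{\ \sim\ }\mathrm{Isoc}^\dagger(U,Y).$$
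*If $X$ is equidimensional and $\overline Z$ is the closure of $Z$ in $Y$, then $\mathrm{Isoc}^\dagger(X,Y)\to\mathrm{Isoc}^\dagger(U,Y\setminus\overline Z)$ is an equivalence as well.*

The second assertion goes beyond the question, since it assumes no overconvergence along $Z$. For instance, it gives $\mathrm{Isoc}(X)\simeq\mathrm{Isoc}(U)$. The singularities of $Y$ along $Y\setminus X$ are arbitrary.

**1.1.2. Strategy for the proof of Theorem 1.1.** Let $T$ be a smooth affinoid, and remove from it the points specialising to a closed subset of codimension at least $3$ in its reduction. We show that every integrable connection on what remains extends to $T$ (Theorem 2.4). The extension is the module of global sections. Its finiteness is checked modulo a power of $p$, and the connection forces it to be projective.

No depth condition on the reduction of $T$ is needed, which is what allows arbitrary $Y$. The complete intersection hypothesis enters only through a dimension count on the affinoids making up a strict neighbourhood. Finally, the extended connection is overconvergent, because its Taylor isomorphism is a section of a vector bundle on a second tube, to which the same theorem applies.

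### 1.2. The Lefschetz hyperplane theorem

Our second theorem is the global counterpart of the first.

**Theorem 1.2** (Theorem 4.1). *Let $X$ be a projective $k$-scheme and $D\subset X$ an ample effective Cartier divisor. Assume that $X\setminus D$ is a local complete intersection of pure dimension $n$, and consider the restriction functor $\mathrm{Isoc}(X)\to\mathrm{Isoc}(D)$.*

1. *If $n\geqslant2$, it is fully faithful and its essential image is stable under subobjects.*
2. *If $n\geqslant3$, it is an equivalence of categories.*

In particular, for $n\geqslant 3$ the convergent fundamental groups of $D$ and $X$ agree (Corollary 4.4). Also, every convergent isocrystal on a complete intersection of dimension at least $2$ in projective space is trivial, whatever its singularities (Corollary 4.5).

The proof has to fill the hole left by the tube of $D$ in the tube of $X$. When the normal bundle of $X\setminus D$ is nontrivial, the dimension count used for Theorem 1.1 is not available. We restore it on a neighbourhood in the total space of a complementary vector bundle, extend the connection there, and pull it back along a section (Lemma 4.3).

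**Remark 1.3.** Both theorems also hold for $F$-isocrystals (Remark 2.6), and the bound $3$ is optimal in each (Remarks 3.5 and 4.6).

### 1.3. Relation to previous works

For smooth $X$, Kedlaya's theorem gives the first equivalence of Theorem 1.1 already in codimension $2$. Shiho [Shi11, Theorem 3.1] obtained the second one in codimension $2$ for $F$-isocrystals, when $Y$ is smooth and $Y\setminus X$ is a simple normal crossing divisor. On geometrically unibranch varieties, Tsuzuki [Tsu12] and Langer–Zhang [LZ26] showed that morphisms and subobjects of overconvergent isocrystals extend from any dense open subset. We know of no earlier purity theorem which extends the isocrystals themselves on singular varieties.

For smooth $X$, part (1) of Theorem 1.2 overlaps with earlier results:

- Abe–Esnault [AE19] and D'Addezio [DAd23, Section 4.4] restrict overconvergent $F$-isocrystals to suitable curves. They also treat open varieties, which we do not.
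- Lazda–Pál [LP17] deduce a Lefschetz theorem for convergent fundamental groups from their homotopy exact sequence.
- Esnault–Shiho [ES19, Section 6] give partial results on irreducibility for isocrystals on the crystalline site.

Part (2) is, to our knowledge, new even for smooth $X$ and $D$, apart from special cases. For example, irreducible $F$-isocrystals on smooth varieties over a finite field can be handled by transporting Grothendieck's theorem through companions [AE19, Ked20]. The analogue for stratified bundles is due to Gieseker [Gie75].

Extension theorems for coherent sheaves on rigid spaces were developed by Bartenwerfer and Lütkebohmert, see [Lüt90]. Proposition 2.3 is of this known type, and its proof adapts the algebraisation method of [SGA2]. We include it in order to have the exact statement that we use. Lemma A.2 is due to Kiehl [Kie67]. Trivialising a normal bundle by passing to a vector bundle is a device familiar from Elkik's work [Elk73].

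### 1.4. Setup and notations

Let $O_K$ be the ring of integers of $K$ and $\mathfrak m$ its maximal ideal. All radii $\eta,\theta,\lambda,\mu,\rho,\tau$ belong to $|K^\times|^{\mathbb Q}$. Throughout, $c\in\{2,3\}$ and $\dim\emptyset=-\infty$. The closed unit polydisc is denoted $\mathbb B^d$.

For a tuple or matrix $h$ of analytic functions, $|h|$ is the pointwise maximum of the absolute values of its entries. Given a radius $\mu$, choose $\nu\geqslant1$ and $a\in K$ with $|a|=\mu^\nu$, and set $h^{(\mu)}:=(h_j^\nu/a)_j$. Thus $|h^{(\mu)}|=(|h|/\mu)^\nu$.

We write $\widetilde T$ for the canonical reduction of an affinoid $T$, and $\tilde h$ for the reduction of power-bounded functions $h$. We shall use the following facts freely [BGR84, 6.3.4, 6.3.5 and 7.2.6]:

- $\widetilde T$ is of finite type over $k$, of dimension $\dim T$.
- A morphism of affinoids is finite if and only if its reduction is finite.
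- The reduction of $T\times\mathbb B^m$ is $\widetilde T\times\mathbb A^m$.
- For $g$ power-bounded, the reduction of $\{|g|=1\}$ is $\{\tilde g\neq0\}$.

**Outline of the paper.** Section 2 proves the extension theorem for connections and explains how to pass to isocrystals. Sections 3 and 4 prove Theorems 1.1 and 1.2 and derive their consequences. The appendix contains two auxiliary lemmas.

## 2. Connections on rigid spaces and isocrystals

This section contains the analytic input for both main theorems.

### 2.1. The Hartogs property

For a smooth rigid space $T$ over $K$, let $\mathrm{MIC}(T)$ be the category of coherent modules with an integrable connection. Its objects are locally free [Ber96, Proposition 2.2.3]. Hence it is an abelian category with duals, and all pullback functors are exact.

**Definition 2.1.** An exact functor between abelian categories is *of type* $(\mathrm L_2)$ if it is fully faithful and its essential image is stable under subobjects. It is *of type* $(\mathrm L_3)$ if it is an equivalence.

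An admissible open $T'\subset T$ *satisfies* (S) if $H^0(T,E)\to H^0(T',E)$ is bijective for every vector bundle $E$ on $T$. It is *$c$-Hartogs* if, in addition, $\mathrm{MIC}(T)\to\mathrm{MIC}(T')$ is of type $(\mathrm L_c)$.

Condition (S) alone makes $\mathrm{MIC}(T)\to\mathrm{MIC}(T')$ fully faithful: apply it to $\mathcal Hom(E_1,E_2)$ and to $\mathcal Hom(E_1,E_2)\otimes\Omega^1_T$.

**Lemma 2.2.** *An admissible open $T'\subset T$ is $c$-Hartogs in each of the following cases:*

1. *There is an admissible covering $T=T'\cup T^*$ such that $T'\cap T^*\subset T^*$ is $c$-Hartogs.*
2. *$T'$ is an increasing admissible union of $c$-Hartogs opens of $T$.*
3. *There is an admissible open $T''\subset T'$ satisfying (S) such that $T''\subset T$ is $c$-Hartogs.*

*Proof.* Sections and connections glue along admissible coverings, so (1) and (2) follow from Lemma A.1. In (3), condition (S) for $T'\subset T$ is clear. As $\mathrm{MIC}(T')\to\mathrm{MIC}(T'')$ is fully faithful, an object on $T'$ extends to $T$ as soon as its restriction to $T''$ does. This gives $(\mathrm L_c)$. ∎

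### 2.2. Vector bundles on a shell

Let $d\geqslant c$ and $A:=O_K\langle t_1,\dots,t_d\rangle$. Let $\mathfrak S\subset\operatorname{Spf}A$ be the union of the opens $\mathfrak S_j:=\operatorname{Spf}A\langle t_j^{-1}\rangle$, for $1\leqslant j\leqslant c$. Its generic fibre is
$$\mathbb S:=\{\max(|t_1|,\dots,|t_c|)=1\}\subset\mathbb B^d .$$
By [BL93, Section 1 and Proposition 5.6], the sheaf $\mathcal O:=\mathcal O_{\mathfrak S}$ is coherent, finite modules over its rings of sections on affine opens are $p$-adically complete and separated, and every coherent sheaf on $\mathbb S$ has a coherent model on $\mathfrak S$.

We write $H^i(-)$ for Čech cohomology of the covering $\{\mathfrak S_j\}$. The sheaf $\mathcal O_l:=\mathcal O/p^l$ is the structure sheaf of a quasi-affine scheme. The usual computation with Laurent monomials gives
$$H^0(\mathcal O_l)=A/p^l,\qquad\text{and}\qquad H^1(\mathcal O_l)=0\ \text{ if }c=3. \tag{2.1}$$
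In particular, $H^0(\mathbb S,\mathcal O_{\mathbb S})=A[1/p]$.

**Proposition 2.3.** *Let $E$ be a vector bundle on $\mathbb S$. Then $M:=H^0(\mathbb S,E)$ is a finite $A[1/p]$-module, and the evaluation map $M\otimes_{A[1/p]}\mathcal O_{\mathbb S}\to E$ is injective. If $c=3$, it is bijective.*

*Proof.* Choose a coherent model $\mathcal G$ of $E^\vee$ and set
$$\mathcal F:=\mathcal Hom(\mathcal G,\mathcal O),\qquad \mathcal H_l:=\mathcal Hom(\mathcal G,\mathcal O_l).$$
Then $\mathcal F$ is a $p$-torsion free coherent model of $E$, and $M=H^0(\mathcal F)[1/p]$. In Steps 1–3, let $0\leqslant i\leqslant c-2$.

*Step 1: $H^i(\mathcal H_l)$ is a subquotient of a finite $A$-module.* By quasi-affineness, $\mathcal G/p^l$ has a global finite presentation. Dualising it gives an exact sequence
$$0\to\mathcal H_l\to\mathcal O_l^{a}\to\mathcal J\to0,\qquad \mathcal J\subset\mathcal O_l^{b}.$$
By (2.1), $H^0(\mathcal H_l)\subset(A/p^l)^a$. If $c=3$, then $H^1(\mathcal H_l)$ is a quotient of $H^0(\mathcal J)\subset(A/p^l)^b$.

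*Step 2: the same holds for $H^i(\mathcal F)/p^2$.* There are exact sequences
$$0\to\mathcal F/p^l\to\mathcal H_l\to\mathcal Ext^1(\mathcal G,\mathcal O),$$
and the reduction map $\mathcal H_l\to\mathcal H_2$ is compatible with multiplication by $p^{l-2}$ on the last term. That term is coherent with zero generic fibre, so it is killed by $p^{l-2}$ for large $l$. For such $l$, the map $\mathcal F\to\mathcal F/p^2$ factors through $\mathcal H_l$. Now $H^i(\mathcal F)/p^2$ is the image of $H^i(\mathcal F)\to H^i(\mathcal F/p^2)$. Hence it is a subquotient of $H^i(\mathcal H_l)$.

*Step 3: there is a finite $A$-module $M^i$ with $pH^i(\mathcal F)\subset M^i\subset H^i(\mathcal F)$.* By Step 2 and Lemma A.2, there is a finite submodule $M^i$ such that $pH^i(\mathcal F)\subset M^i+p^2H^i(\mathcal F)$.

Let $C^\bullet$ be the Čech complex of $\mathcal F$ and $Z^i\subset C^i$ the cocycles. Lifts of generators of $M^i$, together with the differential, give a map $u\colon A^a\oplus C^{i-1}\to Z^i$ with $pZ^i\subset\operatorname{im}u+p^2Z^i$. Starting from $z_0\in Z^i$, write successively $pz_j=u(v_j)+p^2z_{j+1}$. The source of $u$ is complete and $C^i$ is separated, so $pz_0=u\big(\sum_jp^jv_j\big)$. This proves the claim. In particular, $M=M^0[1/p]$ is finite.

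*Step 4: injectivity.* The module $H^0(\mathcal F)/p^l$ injects into $H^0(\mathcal F/p^l)$. So by Step 3, the kernel of $M^0/p^l\to H^0(\mathcal F/p^l)$ is killed by $p$. Inverting $t_j$, the same holds for
$$\big(M^0\otimes_AA\langle t_j^{-1}\rangle\big)/p^l\longrightarrow\mathcal F(\mathfrak S_j)/p^l .$$
Since $l$ is arbitrary, separatedness shows that $p$ kills the kernel of $M^0\otimes_AA\langle t_j^{-1}\rangle\to\mathcal F(\mathfrak S_j)$. Inverting $p$ gives injectivity.

*Step 5: surjectivity for $c=3$.* By Lemma A.2, the $p$-power torsion of $M^1$ is bounded. By Step 3, some $p^b$ therefore kills the $p$-power torsion of $H^1(\mathcal F)$.

The cokernel of $H^0(\mathcal F)\to H^0(\mathcal F/p^{b+2})$ embeds into this torsion. Thus $p^{b+1}H^0(\mathcal F/p^{b+2})$ lies in the image of $M^0$. By quasi-affineness, $\mathcal F/p^{b+2}$ is globally generated. So the cokernel $\mathcal Q$ of $M^0\otimes_A\mathcal O\to\mathcal F$ satisfies $p^{b+1}\mathcal Q=p^{b+2}\mathcal Q$. Nakayama's lemma gives $p^{b+1}\mathcal Q=0$, as required. ∎

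### 2.3. Connections extend across small holes

**Theorem 2.4.** *Let $T$ be a smooth affinoid of pure dimension $d$. Let $h=(h_1,\dots,h_m)$ be power-bounded functions such that $V(\tilde h)\subset\widetilde T$ has dimension at most $d-c$. Then $\{|h|\geqslant\mu\}\subset T$ is $c$-Hartogs for $\mu\leqslant1$, and $\{|h|>\mu\}\subset T$ is $c$-Hartogs for $\mu<1$.*

*Proof.* If $V(\tilde h)$ is empty, then $|h|=1$ everywhere and there is nothing to prove. So assume it is non-empty, whence $d\geqslant c$. Set $T':=\{|h|=1\}$.

*Step 1: some admissible open $T''\subset T'$ is $c$-Hartogs in $T$.* By Noether normalisation [Eis95, Theorem 13.3], there is a finite map $(\tilde t_1,\dots,\tilde t_d)\colon\widetilde T\to\mathbb A^d$ with $\tilde t_1,\dots,\tilde t_c$ in the ideal $(\tilde h)$. It lifts to a finite map $\phi=(t_1,\dots,t_d)\colon T\to\mathbb B^d$. This map is flat, because both spaces are regular of pure dimension $d$. Set $T'':=\phi^{-1}(\mathbb S)\subset T'$.

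For a vector bundle $E$ on $T$, the bundle $\phi_*E$ is a direct summand of a free one. So (2.1) gives (S) for $T''\subset T$.

Let $E''\in\mathrm{MIC}(T'')$ and $M:=H^0(T'',E'')$. By Proposition 2.3 for $\phi_*E''$, the module $M$ is finite over $\mathcal O(T)$. As $\Omega^1(T)$ is projective, we have $H^0(T'',E''\otimes\Omega^1)=M\otimes\Omega^1(T)$. Hence $M$ inherits an integrable connection and defines an object of $\mathrm{MIC}(T)$.

The evaluation map $M|_{T''}\to E''$ is horizontal. By Proposition 2.3 it is injective, and it is bijective if $c=3$. For $c=2$, it is bijective whenever $E''$ is globally generated, in particular when $E''$ is a quotient of an object coming from $T$. So the essential image of $\mathrm{MIC}(T)$ is stable under quotients, and by duality under subobjects.

*Step 2: the case $\mu=1$.* Step 1 shows that restriction of sections from $T$ to $\{|h|=1\}$ is injective, for every $(T,h)$ as in the theorem.

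Put $t':=(t_1,\dots,t_c)$ and $T_j:=\{|h_j|=1\}$. The reductions of $T_j$ and $T_j\cap T_{j'}$ are open in $\widetilde T$, and $\dim V(\tilde t')\leqslant d-c$. So $(T_j,t')$ and $(T_j\cap T_{j'},t')$ satisfy the hypothesis of the theorem. Therefore restriction of sections from $T'=\bigcup_jT_j$ to $T''$ is injective.

Together with Step 1, this proves (S) for $T'\subset T$, again for every $(T,h)$. Applying this conclusion to $(T_j,t')$ and $(T_j\cap T_{j'},t')$ and gluing, we obtain (S) for $T''\subset T'$. By Lemma 2.2 (3), $T'\subset T$ is $c$-Hartogs.

*Step 3: the case $\mu<1$.* Set $T^*:=\{|h|\leqslant\mu\}$. The inclusion and $h^{(\mu)}$ define a closed immersion $T^*\to T\times\mathbb B^m$. So $\widetilde{T^*}$ is finite over $\widetilde T\times\mathbb A^m$. Since $|h|<1$ on $T^*$, the zero locus of the reduction of $h^{(\mu)}$ maps into $V(\tilde h)\times\{0\}$. It thus has dimension at most $d-c$.

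By Step 2, $\{|h|=\mu\}\subset T^*$ is $c$-Hartogs. Lemma 2.2 (1) now gives the claim for $\{|h|\geqslant\mu\}$, and Lemma 2.2 (2) gives it for $\{|h|>\mu\}$. ∎

### 2.4. From connections to isocrystals

A *frame* $(X,Y,P)$ is a pair $(X,Y)$ with an immersion of $Y$ into the special fibre of a smooth formal $O_K$-scheme $P$. Let $\mathrm{MIC}(X,Y,P)$ be the category of coherent $j^\dagger\mathcal O_{]Y[}$-modules with an integrable connection. By a *vector bundle on the frame* we mean $j^\dagger E$, for a vector bundle $E$ on a strict neighbourhood of $]X[$ in $]Y[$. Every object of $\mathrm{MIC}(X,Y,P)$ has this form.

We recall three facts from [Ber96, Sections 1.2 and 2.1–2.3]; see also [LS07] and [Ked07, Section 2].

**(I1)** The category $\mathrm{Isoc}^\dagger(X,Y)$ is abelian, and it embeds exactly and fully faithfully into $\mathrm{MIC}(X,Y,P)$. An object $E$ lies in the image if and only if there is an isomorphism $\epsilon\colon\mathrm{pr}_2^*E\to\mathrm{pr}_1^*E$ on the diagonal frame $(X,Y,P\times P)$ which induces the Taylor isomorphism on each infinitesimal neighbourhood of the diagonal.

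**(I2)** Suppose that $Y\setminus X$ is cut out in $Y$ by a tuple $g$ of functions on $P$, and that $]Y[$ is an increasing admissible union of quasi-compact opens $V_\eta$. With $V_{\eta,\lambda}:=V_\eta\cap\{|g|\geqslant\lambda\}$, we have
$$\mathrm{MIC}(X,Y,P)=\varprojlim_\eta\ \varinjlim_{\lambda\to1^-}\mathrm{MIC}(V_{\eta,\lambda}).$$
Global sections of vector bundles on the frame are given by the same formula.

**(I3)** The category $\mathrm{Isoc}^\dagger(X,Y)$ satisfies descent for finite Zariski coverings of $Y$. For fixed $Y$, it satisfies descent for finite Zariski coverings of $X$. It is unchanged when $Y$ is replaced by a closed subscheme containing $X$.

Definition 2.1 makes sense for an inclusion of frames $(X',Y',P)\subset(X,Y,P)$, with $X'\subset X$ and $Y'\subset Y$ locally closed.

**Lemma 2.5.** *Assume that the inclusions $(X',Y',P)\subset(X,Y,P)$ and $(X',Y',P\times P)\subset(X,Y,P\times P)$ are $c$-Hartogs. Then $\mathrm{Isoc}^\dagger(X,Y)\to\mathrm{Isoc}^\dagger(X',Y')$ is of type $(\mathrm L_c)$.*

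*Proof.* By (I1), it suffices to show that $E\in\mathrm{MIC}(X,Y,P)$ is an isocrystal if its restriction is one. Let $\epsilon'$ be the isomorphism given by (I1) on $(X',Y',P\times P)$. By (S) for $P\times P$, both $\epsilon'$ and its inverse extend uniquely. This gives an isomorphism $\epsilon\colon\mathrm{pr}_2^*E\to\mathrm{pr}_1^*E$.

An infinitesimal neighbourhood of the diagonal is finite locally free over $P$. So the restriction of $\epsilon$ to it and the Taylor isomorphism are two maps between vector bundles on $(X,Y,P)$. They agree on $(X',Y',P)$, hence they agree by (S). ∎

**Remark 2.6.** Suppose that $K$ carries a lift of a power of Frobenius. If a restriction functor on isocrystals is of type $(\mathrm L_c)$, then so is the corresponding functor on $F$-isocrystals. Indeed, restriction commutes with Frobenius pullback, so a Frobenius structure extends by full faithfulness once the underlying isocrystal does.

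## 3. Purity for local complete intersections

We now prove the following form of Theorem 1.1, which also treats codimension two.

**Theorem 3.1.** *Let $(X,Y)$ be a pair with $X$ a local complete intersection. Let $Z\subset X$ be closed of codimension at least $c$, with complement $U$ and closure $\overline Z\subset Y$.*

1. *The functor $\mathrm{Isoc}^\dagger(X,Y)\to\mathrm{Isoc}^\dagger(U,Y)$ is of type $(\mathrm L_c)$.*
2. *If $X$ is equidimensional, then $\mathrm{Isoc}^\dagger(X,Y)\to\mathrm{Isoc}^\dagger(U,Y\setminus\overline Z)$ is of type $(\mathrm L_c)$.*

### 3.1. Proof of Theorem 3.1

We begin with the case of global equations, where only their number matters.

**Proposition 3.2.** *Let $f_1,\dots,f_r,g\in O_K[x_1,\dots,x_N]$. Set $Y:=V(\tilde f)\subset\mathbb A^N_k$ and $X:=Y\setminus V(\tilde g)$. If $Z\subset X$ is closed and $\dim Z\leqslant N-r-c$, then both functors of Theorem 3.1 are of type $(\mathrm L_c)$.*

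*Proof.* Let $P$ be formal affine $N$-space. Choose polynomials $h=(h_1,\dots,h_m)$ over $O_K$ whose reductions cut out $\overline Z$ in $\mathbb A^N_k$. For $\eta,\lambda<1$, consider the smooth affinoid
$$T_{\eta,\lambda}:=\{|f|\leqslant\eta,\ |g|\geqslant\lambda\}\subset\mathbb B^N,$$
which has pure dimension $N$.

Put $w:=1/g^{(\lambda)}$. Then $(x,f^{(\eta)},w)$ is a closed immersion $T_{\eta,\lambda}\to\mathbb B^N\times\mathbb B^r\times\mathbb B^1$, so it is finite on reductions. As $|g^\nu w|=\lambda^\nu<1$, we have $\tilde g^\nu\tilde w=0$. Therefore $V(\tilde h)\subset\widetilde T_{\eta,\lambda}$ maps into
$$\big(\overline Z\times\mathbb A^r\times\{0\}\big)\ \cup\ \big((\overline Z\setminus Z)\times\mathbb A^r\times\mathbb A^1\big).$$
Since $\dim(\overline Z\setminus Z)\leqslant\dim Z-1$, we get $\dim V(\tilde h)\leqslant\dim Z+r\leqslant N-c$. By Theorem 2.4, the opens
$$T'_{\eta,\lambda}:=T_{\eta,\lambda}\cap\{|h|\geqslant\lambda\},\qquad T''_{\eta,\lambda}:=T_{\eta,\lambda}\cap\{|h|=1\}$$
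are $c$-Hartogs in $T_{\eta,\lambda}$.

In the sense of (I2), the system $T_{\eta,\lambda}$ computes the frame $(X,Y,P)$, and $T''_{\eta,\lambda}$ computes $(U,Y\setminus\overline Z,P)$. The system $T'_{\eta,\lambda}$ computes $(U,Y,P)$, because $Y\setminus U$ is cut out by $gh$ and, inside $\mathbb B^N$,
$$\{|gh|\geqslant\lambda\}\subset\{|g|\geqslant\lambda,\ |h|\geqslant\lambda\}\subset\{|gh|\geqslant\lambda^2\}.$$
By Lemma A.1, both inclusions of frames are $c$-Hartogs.

In $P\times P$, with coordinates $(x,x')$, the diagonal copy of $Y$ is defined by the $r+N$ equations $f(x)$ and $x-x'$. As $2N-(r+N)=N-r$, the same argument applies there. Lemma 2.5 finishes the proof. ∎

*Proof of Theorem 3.1.* The connected components of a local complete intersection are equidimensional. By (I3), we may assume in both parts that $X$ has pure dimension $n$, so that $\dim Z\leqslant n-c$. By (I3) and Lemma A.1, we may also assume that $Y$ is closed in some $\mathbb A^N_k$, with ideal $I$.

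Let $\Sigma\subset X$ consist of one given point and the generic points of $Z$. At each point of $\Sigma$, the ideal $I$ is generated by $r:=N-n$ elements. By the Chinese remainder theorem and Nakayama's lemma, some $\tilde f_1,\dots,\tilde f_r\in I$ generate $I$ at all points of $\Sigma$ simultaneously. By prime avoidance, there is a polynomial $\tilde g$ which vanishes on $Y\setminus X$, vanishes at no point of $\Sigma$, and satisfies $I[1/\tilde g]=(\tilde f)[1/\tilde g]$.

Finitely many of the resulting opens $X_{\tilde g}$ cover $X$, and their intersections are of the same form. Each contains the generic points of $Z$, so $Z\cap X_{\tilde g}$ is still dense in $\overline Z$. Thus (I3) and Lemma A.1 reduce us to the case $X=X_{\tilde g}$.

Now $Y$ is a closed subscheme of $V(\tilde f)$ containing $X=V(\tilde f)\setminus V(\tilde g)$. By (I3) we may replace $Y$ by $V(\tilde f)$. After lifting $\tilde f$ and $\tilde g$, Proposition 3.2 applies. ∎

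### 3.2. Consequences of Theorem 3.1

Purity shows that isocrystals descend along resolutions of singularities of large codimension.

**Corollary 3.3.** *Let $X$ be a local complete intersection and $U\subset X$ an open with complement of codimension at least $3$. Let $\psi\colon X'\to X$ be an isomorphism over $U$, with $X'$ smooth and $\psi^{-1}(U)$ dense. Then $\psi^*\colon\mathrm{Isoc}^\dagger(X)\to\mathrm{Isoc}^\dagger(X')$ is an equivalence.*

*Proof.* The composite $\mathrm{Isoc}^\dagger(X)\to\mathrm{Isoc}^\dagger(X')\to\mathrm{Isoc}^\dagger(U)$ is an equivalence by Theorem 3.1. The second functor is restriction from a smooth variety to a dense open, so it is fully faithful [Ked07, Theorem 5.2.1]. Hence both are equivalences. ∎

**Remark 3.4.** Proposition 3.2 also applies beyond complete intersections. Let $X\subset\mathbb P^N_k$ be cut out by $r$ equations, of whatever dimension. Taking $g=1$ on the standard charts shows that convergent isocrystals extend uniquely across any closed subset of $X$ of dimension at most $N-r-3$.

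**Remark 3.5.** Let $\ell\neq p$ be a prime and assume that $K$ contains the $\ell$-th roots of unity. Consider the hypersurface $\{xy=z^\ell\}$, which is a quotient $\mathbb A^2/\mu_\ell$, and the Cohen–Macaulay quotients $\mathbb A^n/\mu_\ell$ for the scalar action. In each case, a nontrivial character of $\mu_\ell$ defines an overconvergent isocrystal away from the vertex. On the image of a punctured coordinate axis it is a nontrivial Kummer isocrystal, so it does not extend. Thus Theorem 1.1 fails in codimension $2$, and it fails for Cohen–Macaulay schemes in every codimension.

## 4. Isocrystals extend from ample divisors

This section is devoted to the following restatement of Theorem 1.2.

**Theorem 4.1.** *Let $X$ be a projective $k$-scheme and $D\subset X$ an ample effective Cartier divisor. Assume that $U:=X\setminus D$ is a local complete intersection of pure dimension $n\geqslant c$. Then $\mathrm{Isoc}(X)\to\mathrm{Isoc}(D)$ is of type $(\mathrm L_c)$.*

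### 4.1. Proof of Theorem 4.1

Let $P\subset\mathbb P^N_{O_K}$ be a smooth closed subscheme of pure relative dimension $d$. Assume that $X$ is closed in $P_k$ and that $D=X\cap\{x_0=0\}$ as a set. The key statement concerns tubes in $P_K^{\rm an}$.

**Proposition 4.2.** *The open $]D[\ \subset\ ]X[$ is $c$-Hartogs.*

Write $P\cap\{x_0\neq0\}=\operatorname{Spec}R$, with affine coordinates $x=(x_1,\dots,x_N)$, and put $|x|=\infty$ on $\{x_0=0\}$. Then $]D[\ =\ ]X[\ \cap\ \{|x|>1\}$.

Choose forms $F_1,\dots,F_m$ over $O_K$, of a common degree $\delta$, whose reductions generate the ideal sheaf of $X$ in $P_k$. Let $f\in R^m$ be the column of their dehomogenisations. For $\eta<1$, let $[X]_\eta$ be the closed tube where all $|F_i|\leqslant\eta$, in homogeneous coordinates of norm $1$. On the affine chart it is given by
$$|f|\leqslant\eta\max(1,|x|)^\delta. \tag{4.1}$$
These tubes form an admissible covering of $]X[$.

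**Lemma 4.3.** *There is $\eta_0<1$ with the following property. For all $\eta_0<\eta<\theta<1$, there exist $\rho>1$, a smooth affinoid $T$ and morphisms*
$$[X]_\eta\cap\{|x|\leqslant\rho\}\xrightarrow{\ s\ }T\xrightarrow{\ q\ }[X]_\theta$$
*such that $q\circ s$ is the inclusion and $q^{-1}(]D[)\subset T$ is $c$-Hartogs.*

*Proof.* *Step 1: an approximate idempotent.* Let $I$ be the ideal of $U$ in $R\otimes k$. The $\mathcal O(U)$-module $I/I^2$ is projective of rank $d-n$. Choose a splitting of the surjection $\mathcal O(U)^m\to I/I^2$ defined by $f$, and form the matrix whose $i$-th row is the image of $f_i$ under the splitting. This matrix is idempotent of rank $d-n$, and it fixes the column $f$ in $(I/I^2)^m$. Lift it to $e_0\in M_m(R)$.

Put $J:=(f)\subset R$ and $u:=e_0-e_0^2$. There is a nonzero $\pi\in\mathfrak m$ such that:

- the entries of $u$ and the coefficients of the polynomial $\det(1+\xi e_0)-(1+\xi)^{d-n}$ lie in $\pi R+J$;
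- the entries of $f-e_0f$ lie in $\pi R+J^2$.

Write these elements as linear combinations of $\pi$ and the $f_i$, respectively of $\pi$ and the $f_if_j$. Represent the coefficients, and the entries of $e_0$, by polynomials in $x$ over $O_K$. Let $\delta'\geqslant\delta$ bound their degrees.

Set $\eta_0:=|\pi|$. Given $\eta_0<\eta<\theta<1$, fix $\tau$ with $\eta<\tau<\theta$. Choose $\rho>1$ so close to $1$ that $C:=\rho^{\delta'}$ satisfies
$$C^{m+1}\theta<1,\qquad C^2\max(\tau,\theta^2)<\theta,\qquad C\eta\leqslant\tau. \tag{4.2}$$

*Step 2: an exact idempotent.* Consider the smooth affinoid
$$W:=\{|x|\leqslant\rho,\ |f|\leqslant\theta\}\subset P_K^{\rm an}.$$
It has pure dimension $d$ and lies in $[X]_\theta$ by (4.1). On $W$ we have
$$|e_0|\leqslant C,\qquad |u|\leqslant C\theta<1,\qquad |f-e_0f|\leqslant C\max(|\pi|,\theta^2).$$
Hence the following series converges in $M_m(\mathcal O(W))$:
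$$e:=e_0+(2e_0-1)\sum_{j\geqslant1}\binom{2j-1}{j}u^j .$$
We have $(2e_0-1)^2=1-4u$ and $2e-1=(2e_0-1)(1-4u)^{-1/2}$. So $(2e-1)^2=1$, that is, $e^2=e$. Moreover,
$$|e-e_0|\leqslant C^2\theta,\qquad |e|\leqslant C,\qquad |f-ef|\leqslant C^2\max(\tau,\theta^2). \tag{4.3}$$
The coefficients of $\det(1+\xi e)-(1+\xi)^{d-n}$ therefore have absolute value at most $C^{m+1}\theta<1$. At each point, $\det(1+\xi e)=(1+\xi)^{\operatorname{rk}e}$. Comparing leading coefficients shows that $e$ has rank $d-n$ everywhere on $W$.

*Step 3: the affinoid.* With new coordinates $y=(y_1,\dots,y_m)$, define
$$T:=\{(z,y):\ z\in W,\ |y|\leqslant\tau,\ e(z)(y-f(z))=0\}.$$
This is an affinoid. The map $(z,y)\mapsto(z,y-f(z))$ identifies it with an open in the total space of the vector bundle $\ker e$ over $W$. So $T$ is smooth of pure dimension
$$d+m-(d-n)=m+n.$$

On $T$ we have $f=(f-ef)+ey$. By (4.2) and (4.3), this gives the strict bound
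$$|f|\leqslant C^2\max(\tau,\theta^2)<\theta\quad\text{on }T. \tag{4.4}$$
The functions $(x,y,f)$ embed $T$ as a closed subspace of the polydisc of polyradius $(\rho,\tau,\theta)$. Hence $(x^{(\rho)},y^{(\tau)},f^{(\theta)})$ induces a finite map
$$\widetilde T\to\mathbb A^N\times\mathbb A^m\times\mathbb A^m .$$
Its last component is zero by (4.4). So for $h:=x^{(\rho)}$, the locus $V(\tilde h)$ is finite over $\mathbb A^m$, and
$$\dim V(\tilde h)\leqslant m\leqslant\dim T-c .$$
By Theorem 2.4, the open $\{|x|>1\}\subset T$ is $c$-Hartogs.

Finally, set $q(z,y):=z$ and $s(z):=(z,f(z))$. The map $s$ is well defined, because on its source $|f|\leqslant C\eta\leqslant\tau$ by (4.1) and (4.2). Also $q^{-1}(]D[)=\{|x|>1\}$, which completes the proof. ∎

*Proof of Proposition 4.2.* For an open $V\subset\ ]X[$, write $V':=V\cap\,]D[$. Take $\eta_0<\eta<\theta<1$ and the data of Lemma 4.3. Then $[X]_\eta$ is covered by $[X]'_\eta$ and the source of $s$. This covering is admissible, since it is refined by the two quasi-compact opens where $|x|\geqslant\rho$ and $|x|\leqslant\rho$.

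Pull back along $q$, use the Hartogs property on $T$, pull back along $s$, and glue. This yields the following three statements.

(a) If a section of a vector bundle on $[X]_\theta$ vanishes on $[X]'_\theta$, then it vanishes on $[X]_\eta$.

(b) If $E$ is a vector bundle on $[X]_\theta$ and $\sigma\in H^0([X]'_\theta,E)$, then $\sigma|_{[X]'_\eta}$ extends to $[X]_\eta$.

(c) Let $E'\in\mathrm{MIC}(]D[)$. If $c=2$, assume that $E'$ is a subobject of an object coming from $]X[$. Then $E'|_{[X]'_\eta}$ extends to an object of $\mathrm{MIC}([X]_\eta)$.

For $\eta_0<\theta\leqslant1$, set $V_\theta:=\bigcup_{\eta<\theta}[X]_\eta$, so that $V_1=\ ]X[$. We claim that $V'_\theta\subset V_\theta$ satisfies (S). Injectivity follows from (a). For surjectivity, let $\sigma$ be a section over $V'_\theta$ and choose $\eta_0<\eta_1<\eta_2<\cdots$ tending to $\theta$. By (b), there are sections $\sigma_i$ on $[X]_{\eta_i}$ which agree with $\sigma$ on $[X]'_{\eta_i}$. By (a), $\sigma_{i+2}=\sigma_{i+1}$ on $[X]_{\eta_i}$. So the sections $\sigma_{i+1}|_{[X]_{\eta_i}}$ glue to an extension of $\sigma$. This proves the claim, and $\theta=1$ gives (S) for $]D[\ \subset\ ]X[$.

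Now let $E'$ be as in (c). For every $\eta_0<\theta<1$, the object $E'|_{V'_\theta}$ extends to $V_\theta$. By the claim, the extension is unique up to unique isomorphism. So these extensions glue along the admissible covering $\{V_\theta\}_{\theta<1}$ to an extension of $E'$ to $]X[$. This proves $(\mathrm L_c)$. ∎

*Proof of Theorem 4.1.* A multiple of $D$ is very ample, so there is an embedding $X\subset\mathbb P^a_k$ for which $D$ is set-theoretically $X\cap\{x_0=0\}$. Proposition 4.2 applies to $P=\mathbb P^a_{O_K}$.

It also applies to the diagonal copy of $X$ in $P\times P$, under the Segre embedding. Indeed, the Segre coordinate $x_0\otimes x_0$ cuts out the same subset of $X$. Lemma 2.5, for the frames $(D,D,P)\subset(X,X,P)$, now gives the theorem. ∎

### 4.2. Consequences of Theorem 4.1

For a connected $k$-scheme $X$ with a rational point $x$, let $\pi_1^{\rm conv}(X,x)$ be the Tannaka group of $\mathrm{Isoc}(X)$ for the fibre functor at $x$ (see [Cre92]).

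**Corollary 4.4.** *In the setting of Theorem 4.1, assume that $X$ is connected and let $x\in D(k)$. Then $D$ is connected, and*
$$\pi_1^{\rm conv}(D,x)\longrightarrow\pi_1^{\rm conv}(X,x)$$
*is faithfully flat if $n\geqslant2$ and an isomorphism if $n\geqslant3$.*

*Proof.* Full faithfulness for the unit object shows that $D$ is connected. A homomorphism of Tannaka groups is faithfully flat exactly when the corresponding functor is of type $(\mathrm L_2)$ [DM82, Proposition 2.21]. So both claims follow from Theorem 4.1. ∎

**Corollary 4.5.** *Let $X_0$ be an equidimensional projective local complete intersection. Let $X_0\supset X_1\supset\dots\supset X_r$ be such that each $X_i$ is an ample effective Cartier divisor in $X_{i-1}$.*

1. *If $\dim X_r\geqslant1$, then $\mathrm{Isoc}(X_0)\to\mathrm{Isoc}(X_r)$ is fully faithful and preserves irreducibility.*
2. *If $\dim X_r\geqslant2$, then it is an equivalence.*

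*In particular, every convergent isocrystal on a complete intersection of dimension at least $2$ in $\mathbb P^N_k$ is trivial.*

*Proof.* Each $X_i$ is an equidimensional local complete intersection, so (1) and (2) follow from Theorem 4.1 by induction. A convergent isocrystal on $\mathbb P^N_k$ is, by GAGA, an algebraic integrable connection on $\mathbb P^N_K$. Such a connection is trivial, which gives the last claim. ∎

**Remark 4.6.** Essential surjectivity fails for $n=2$. A smooth plane cubic has nonzero first rigid cohomology, so it carries a nontrivial unipotent isocrystal. This cannot extend to $\mathbb P^2_k$.

## Appendix A. Some technical lemmas

### A.1. Limits of categories

Limits and colimits of categories are meant in the $2$-categorical sense.

**Lemma A.1.** *Let $\Phi_i\colon\mathcal C_i\to\mathcal D_i$ be a morphism of diagrams of abelian categories with exact transition functors. If each $\Phi_i$ is of type $(\mathrm L_c)$, then so is the induced functor on limits. For a filtered diagram, the same holds for colimits.*

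*Proof.* Both operations preserve fully faithful functors and equivalences, so only subobjects need discussion.

In a limit, kernels are computed termwise, so a subobject is a compatible family of subobjects. Each member lies in the essential image of $\Phi_i$, and the compatibility isomorphisms lift by full faithfulness.

In a filtered colimit, a monomorphism into $\Phi(E)$ is represented by a morphism into some $\Phi_i(E_i)$. The image of that morphism represents the given subobject, and it lies in the essential image of $\Phi_i$. ∎

### A.2. Finiteness over $O_K\langle t\rangle$

The following lemma of Kiehl replaces the noetherian property when the valuation is not discrete. We give a proof for convenience.

**Lemma A.2.** *Let $A=O_K\langle t_1,\dots,t_d\rangle$ and let $M$ be a subquotient of a finite $A$-module. Then some finitely generated submodule of $M$ contains $pM$.*

*Proof.* If the valuation is discrete, $A$ is noetherian. So assume that $|K^\times|$ is dense in $\mathbb R_{>0}$. We may assume that $M\subset A^a$, equipped with the Gauss norm $\|\cdot\|$.

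For $r=|\alpha|\leqslant1$ with $\alpha\in K^\times$, let $L(r)\subset k[t]^a$ be the submodule of reductions of those $v\in A^a$ with $\alpha v\in M$. It grows as $r$ decreases. Choose $\varepsilon_0,\varepsilon_1,\ldots\in\mathfrak m$ with $\prod_i|\varepsilon_i|\geqslant|p|$.

Put $r_0:=1$. Given $r_i$, let
$$s_i:=\inf\{r\leqslant r_i: L(r)=L(r_i)\}.$$
If $s_i>0$, choose $r_{i+1}\in|K^\times|$ with $|\varepsilon_i|s_i\leqslant r_{i+1}<s_i$. Then $L(r_{i+1})\supsetneq L(r_i)$. As $k[t]$ is noetherian, we reach $s_l=0$ for some $l$.

For $i\leqslant l$, choose $\alpha_i$ of absolute value $r_i$. Choose finitely many $w_{ij}\in A^a$, with $\alpha_iw_{ij}\in M$, whose reductions form a Gröbner basis of $L(r_i)$. Let $M'\subset M$ be generated by all the $\alpha_iw_{ij}$.

Let $v\in M$ with $\|v\|\leqslant r_i$. We can write
$$v=\sum_jb_j\alpha_iw_{ij}+v',\qquad b_j\in A,\quad \|v'\|\leqslant r_i,$$
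where no monomial of $v'$ is the leading monomial of an element of $L(r_i)$. To see this, delete from each $w_{ij}$ the terms with non-unit coefficients. The resulting polynomials have unit leading coefficients, so we may divide $v/\alpha_i$ by them, monomial by monomial. The deleted parts have norm less than $1$, so repeating the division on the error converges.

If $v'\neq0$, its normalised reduction lies in $L(\|v'\|)$ but not in $L(r_i)$. Hence $\|v'\|\leqslant s_i$, which forces $i<l$ and $\|\varepsilon_iv'\|\leqslant r_{i+1}$. Descending induction on $i$ now gives $\varepsilon_i\cdots\varepsilon_{l-1}v\in M'$. Taking $i=0$, we conclude that $pM\subset M'$. ∎
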